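\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\eps}{\varepsilon}
\newcommand{\bin}{\{0,1\}}
\newcommand{\nc}{\mathsf{NC^0}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Qcal}{\mathcal{Q}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\Deven}{\mathtt{evens}}
\newcommand{\Dodd}{\mathtt{odds}}
\newcommand{\Dall}{\mathtt{all}}
\newcommand{\tv}[1]{\left\|#1\right\|_{\mathsf{TV}}}

\title{A Short Proof of the Classification of\\ Locally Sampleable Uniform Symmetric Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

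\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Kane, Ostuni, and Wu, conjectured by Filmus, Leigh, Riazanov, and Sokolov. Suppose each output bit of $f\colon\bin^m\to\bin^n$ reads at most $d$ input bits, and $n$ is large in terms of $d$. The theorem says that if $f$ samples a uniform distribution with symmetric support to within error $\eps$, then it samples one of six explicit distributions to within error $O(\eps)$, where the constant is independent of $d$. The proof uses one restriction of the inputs, characteristic functions, and elementary probability. It needs no earlier sampling lower bound.
\end{abstract}

\section{Introduction}

An $\nc$ circuit can compute very little, because each output bit sees only a constant number of input bits. On random inputs it can still produce global structure. For example, the XORs of adjacent pairs in a cycle of random bits form a uniformly random string of even Hamming weight \cite{Bab87,BL87}. Following Viola \cite{Vio12}, a long line of work has asked which other distributions can be sampled in this way.

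Uniform symmetric distributions are a natural test case. For a non-empty set $\Psi\subseteq\{0,1,\dots,n\}$, let $\Dcal_\Psi$ be uniform over the $n$-bit strings whose weight lies in $\Psi$. Lower bounds were first proved for single weights \cite{Vio12,FLRS23,Vio23,KOW24} and for periodic sets of weights \cite{KOW24}. Filmus, Leigh, Riazanov, and Sokolov \cite{FLRS23} conjectured that parity is the only nontrivial example. Kane, Ostuni, and Wu proved this in the following strong form. Here $f$ is \emph{$d$-local} if each output bit reads at most $d$ input bits, and $f(\Ucal^m)$ is its output distribution on a uniform input.

\begin{theorem}[\cite{KOW25}]\label{thm:main}
There is a universal constant $C$ such that for every $d$ and all $n\ge n_0(d)$ the following holds. If $f\colon\bin^m\to\bin^n$ is $d$-local and $\tv{f(\Ucal^m)-\Dcal_\Psi}\le\eps$ for some $\Psi$ and some $\eps\ge0$, then $\tv{f(\Ucal^m)-\Dcal}\le C\eps$, where $\Dcal$ is one of
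\begin{itemize}
\item $\Dcal_{\{0\}}$, $\Dcal_{\{n\}}$, and $\Dcal_{\{0,n\}}$, or
\item $\Deven$, $\Dodd$, and $\Dall$, the uniform distributions on even-weight, odd-weight, and all strings.
\end{itemize}
\end{theorem}

Much of the difficulty lies in the quantifiers: $C$ may not depend on $d$, and $n_0$ may not depend on $\eps$. The proof in \cite{KOW25} imports the Hamming slice lower bounds of \cite{FLRS23,KOW24}, the graph elimination theorem of \cite{KOW24}, the fact that bounded independence fools halfspaces \cite{DGJ10}, a structure theorem for $\mathbb F_2$-polynomials \cite{CHH20}, and hypercontractivity. It combines them through a recursive decomposition into subcubes, a density comparison theorem for integer random variables, and a pairing argument. The later extension to all symmetric distributions \cite{KOW26} builds on the same tools, and we know of no other proof.

In this work we prove Theorem~\ref{thm:main}, with the same quantifiers, without these ingredients. We use only the inequalities of Chebyshev and Hoeffding, the minimum distance of Reed--Muller codes, standard facts about the binomial distribution, and Fourier inversion. We do not optimize $C$, and our $n_0(d)$ is of tower type.

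\paragraph*{Paper Organization.}
Section~\ref{sec:overview} outlines the argument and says which ideas are borrowed. Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:class} derives Theorem~\ref{thm:main} from a limit theorem, which is proved in Section~\ref{sec:llt}.

\section{Proof Overview}\label{sec:overview}

\subsection{A Structured Decomposition}

We fix every input that is read by more than $T$ outputs, where the constant $T$ is chosen by the pigeonhole principle. For all but an $\eps+o(1)$ fraction of the fixings, most outputs then look locally like independent bits of the right bias. Since each remaining input affects only $T$ outputs, the output weight obeys a central limit theorem. This already rules out sets $\Psi$ far from $n/2$, for which $\Dcal_\Psi$ is concentrated on a few weights. Sets very close to $0$ or $n$ are handled by counting.

\subsection{Classification}

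Suppose $\Psi$ comes close to $n/2$. Then we obtain a local limit theorem: on each parity class, the weight is essentially a mixture of Gaussians. We do not know their means, because a small fraction of the outputs is uncontrolled. We do know that each variance is \emph{at least} about $n/4$, the variance of the binomial. The main simplification is that this one-sided information is enough, so we never have to identify the Gaussians. We use it twice.

\begin{enumerate}
\item A tail of the binomial distribution is narrower than any of these Gaussians, so much of their mass must lie near $n/2$. A wide Gaussian with mass near $n/2$ gives mass to \emph{every} weight near $n/2$. Hence, in each parity class that matters, $\Psi$ contains all but an $O(\eps)$ fraction of the central weights.
\item Deleting non-central weights from the binomial distribution makes it more concentrated, whereas our mixture is no more concentrated than the binomial. The test function $(\sin z)/z$ turns this into the bound $O(\eps+\delta)$, for a constant $\delta$ of our choice. If $\eps<\delta$, then many moments match the binomial exactly, and a Taylor expansion of the same function removes the $\delta$.
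\end{enumerate}

\paragraph*{Earlier Ideas.}
Studying a local function through its restrictions goes back to \cite{Vio12,Vio20}. The counting argument uses the dichotomy between independent outputs and a small hitting set \cite{Vio20,FLRS23}. From \cite{KOW24} we take the test that counts atypical neighborhoods, the domination of a slice by a product distribution, and the resampling of the inputs of one output. From \cite{KOW25} we take the split into tail and central regimes, the plan of proving a local limit theorem, a version of Fact~\ref{fct:tail}, exact moment matching, and the idea of resampling a few inputs to refresh the parity. Our test function is modeled on their Chebyshev polynomial, which approximates $((\sin z)/z)^2$. Section~\ref{sec:clt} follows Tikhomirov's method \cite{Tik80}. Conditioning to expose independent summands is standard in local limit theory (see, e.g., \cite{RR15}).

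\section{Preliminaries}\label{sec:prelim}

\paragraph*{Asymptotics.}
The symbols $O,\Omega,\Theta$ hide universal constants, and a subscript $d$ allows dependence on $d$. An $o(1)$ term is bounded in absolute value by a function of $n$ and $d$ alone that tends to $0$ for each fixed $d$. We assume that $d\ge1$ and that $n$ is large in terms of $d$.

\paragraph*{Probability.}
We write $|y|$ for Hamming weight and $\Ucal_q$ for the distribution of independent bits of mean $q$. The distance $\tv{\Pcal-\Qcal}$ is the maximum of $\Pcal(\Ecal)-\Qcal(\Ecal)$ over events $\Ecal$. For a set $\Phi$ of weights, $\Pcal(\Phi)$ is the probability under $\Pcal$ that the weight lies in $\Phi$. Hoeffding's inequality says that a sum of $r$ independent bits exceeds its mean by $ar$ or more with probability at most $e^{-2a^2r}$, for $a\ge0$.

\paragraph*{Locality.}
Each output $v$ of a $d$-local function \emph{reads} a set $I(v)$ of at most $d$ inputs, which determine it. The \emph{degree} of an input is the number of outputs that read it. The \emph{neighborhood} $N(v)$ consists of $v$ and all outputs that read an input in $I(v)$. When we fix a set $H$ of inputs, we replace each $I(v)$ by $I(v)\setminus H$, so the new neighborhoods do not depend on the fixed values.

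The first part of the next fact is immediate. The second is the minimum distance of Reed--Muller codes.

\begin{fact}\label{fct:gran}
Let $f$ be $d$-local, with uniform input $x$.
\begin{enumerate}
\item[(a)] The probability of an event determined by at most $j$ outputs is a multiple of $2^{-dj}$.
\item[(b)] A nonzero Boolean function of $\mathbb F_2$-degree at most $d$ equals $1$ with probability at least $2^{-d}$. The function $|f(x)|\bmod2$ has degree at most $d$.
\end{enumerate}
\end{fact}

\paragraph*{Binomials.}
Call a weight $w$ \emph{central} if $|w-n/2|\le\sqrt n$. Central weights satisfy $2^{-n}\binom nw=\Theta(1/\sqrt n)$. Far from the center, a few weights carry most of the mass.

\begin{fact}\label{fct:tail}
Let $\Phi\subseteq\Psi$ consist of weights at distance at least $r>0$ from $n/2$, and let $L\ge1$ be an integer. Then some $\Lambda\subseteq\Phi$ with $|\Lambda|\le2L$ satisfies $\Dcal_\Psi(\Phi\setminus\Lambda)\le e^{-2rL/n}\,\Dcal_\Psi(\Phi)$.
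\end{fact}
\begin{proof}
Let $w_1>w_2>\cdots$ be the elements of $\Phi$ below $n/2$. For $w\le n/2-r$ we have $\binom n{w-1}/\binom nw=\frac w{n-w+1}\le1-\frac{2r}n$. Hence $\binom n{w_{i+L}}\le e^{-2rL/n}\binom n{w_i}$. Put the first $L$ elements in $\Lambda$ (all of them if there are fewer) and sum over $i$. Treat the elements above $n/2$ symmetrically.
\end{proof}

\section{Classification of Locally Sampleable Distributions}\label{sec:class}

Fix a $d$-local $f$ and a set $\Psi$. Let $Y$ be the output of $f$ on a uniform input, let $\Pcal=f(\Ucal^m)$ be its distribution, and let $W=|Y|$. We may take $\eps=\tv{\Pcal-\Dcal_\Psi}$. Define
\[
k=\max_{w\in\Psi}\min\{w,n-w\},\qquad p=k/n.
\]
The support of $\Dcal_\Psi$ has at least $\binom nk$ strings, and each has at most $k$ ones or at most $k$ zeros.

We use three constants that depend only on $d$. The first is $c=2^{-32d^22^d-2}$. The second is $\delta\in(0,1/10]$, which is chosen at the end of Section~\ref{sec:central}; no universal constant depends on that choice. The third is $\kappa\in(0,c]$, defined from $d$ and $\delta$ in Section~\ref{sec:decomp}. It separates the two regimes.

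\begin{theorem}[Tail regime]\label{thm:tail}
If $0<p<1/2-\kappa$, then $\eps>1/4$.
\end{theorem}

\begin{theorem}[Central regime]\label{thm:central}
If $p\ge1/2-\kappa$, then $\tv{\Pcal-\Dcal}=O(\eps)$ for some $\Dcal\in\{\Deven,\Dodd,\Dall\}$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $p=0$, then $\Dcal_\Psi$ is itself one of the six distributions. In the tail regime, every distribution is within $1<4\eps$ of $\Pcal$. The remaining case is Theorem~\ref{thm:central}.
\end{proof}

Both regimes use the following limit theorem. It does not involve $\Psi$, and we prove it in Section~\ref{sec:llt}.

\begin{theorem}\label{thm:limit}
Consider a $d$-local function with $n$ outputs in which every input has degree at most $T=O_d(1)$. Suppose its output weight $Z$ has mean $\mu$ and variance $\sigma^2=\Omega_d(n)$. Let $\varphi(\theta)=\E[e^{i\theta Z}]$, and let $\gamma$ be the normal density with mean $\mu$ and variance $\sigma^2$.
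\begin{enumerate}
\item[(a)] For all real $\theta$, we have $|\varphi(\theta)-e^{i\mu\theta-\sigma^2\theta^2/2}|=O_d(n|\theta|^3)$.
\item[(b)] For all integers $w$, we have $\Pr[Z=w]=o(1)$.
\item[(c)] Suppose also that the output is exactly uniform on $N(v)$ for at least $n/2$ outputs $v$. Then for all integers $w$,
\[
\Pr[Z=w]=2\Pr[Z\equiv w\bmod2]\cdot\gamma(w)+o(1)/\sqrt n.
\]
\end{enumerate}
\end{theorem}

\subsection{Fixing the High-Degree Inputs}\label{sec:decomp}

For an integer $t\ge1$, let
\[
K(t)=dt,\qquad \beta(t)=c\,2^{-dK(t)},\qquad T(t)=\left\lceil\frac{2dK(t)^2}{\beta(t)^2\,\delta}\right\rceil>t.
\]
Let $t_0=1$, $t_{i+1}=T(t_i)$, $M=\lceil d/\delta\rceil$, and $\kappa=\beta(t_M)/K(t_M)$.

The degrees of the inputs read by one output meet at most $d$ of the $M$ disjoint intervals $(t_i,t_{i+1}]$ with $0\le i<M$. So one of these intervals, say $(t,T]$, is met by at most $\delta n$ outputs. Write $K=K(t)$ and $\beta=\beta(t)$. Then $T$, $K$, and $1/\beta$ are $O_d(1)$, and $\kappa\le\beta/K$.

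Let $H$ be the set of inputs of degree greater than $T$, so that $|H|\le dn/T$. Let $\rho\in\bin^H$ denote the values of these inputs, and let $\sigma_\rho^2=\Var[W\mid\rho]$. Neighborhoods are taken after fixing $H$. Call an output \emph{light} if all its inputs outside $H$ have degree at most $t$. At least $(1-\delta)n$ outputs are light. A light output has $|N(v)|\le1+d(t-1)\le K$. By the same count, every output lies in $N(v)$ for at most $K$ light outputs $v$.

A light output $v$ is \emph{$q$-typical} for $\rho$ if, given $\rho$, the distribution of $Y$ on $N(v)$ is at distance less than $\beta$ from $\Ucal_q$. We call $\rho$ \emph{good} if at least $(1-2\delta)n$ outputs are $q$-typical for some single $q\in\{p,1-p\}$, and \emph{bad} otherwise.

\begin{lemma}\label{lem:good}
Suppose $p>c$.
\begin{enumerate}
\item[(a)] A uniform $\rho$ is bad with probability at most $\eps+o(1)$.
\item[(b)] If $\rho$ is good, then $\sigma_\rho^2=\Omega_d(n)$.
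\item[(c)] If $\rho$ is good and $p\ge1/2-\kappa$, then $\sigma_\rho^2\ge(1-2\delta)n/4$. Moreover, given $\rho$, the string $Y$ is exactly uniform on $N(v)$ for at least $n/2$ outputs $v$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Since $k$ is the most likely weight under $\Ucal_p$, we have $\binom nkp^k(1-p)^{n-k}\ge\frac1{n+1}$. Since $p\le1/2$, every string with at most $k$ ones has $\Ucal_p$-probability at least $p^k(1-p)^{n-k}$. The same holds for zeros and $\Ucal_{1-p}$. As $\Dcal_\Psi(y)\le1/\binom nk$, we get
\begin{equation}\label{eq:dom}
\Dcal_\Psi(y)\le(n+1)\bigl(\Ucal_p(y)+\Ucal_{1-p}(y)\bigr)\qquad\text{for all }y.
\end{equation}

Fix a bad $\rho$ and $q\in\{p,1-p\}$. More than $\delta n$ light outputs are not $q$-typical. Greedily choose $r\ge\delta n/K^2$ of them with disjoint neighborhoods. On each of these neighborhoods, pick an event whose probability given $\rho$ exceeds its $\Ucal_q$-probability by at least $\beta$. Let $\Ecal_{\rho,q}$ be the set of strings on which the number of these events that occur exceeds its $\Ucal_q$-mean by at least $\beta r/2$.

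Under $\Ucal_q$ the events are independent, so Hoeffding's inequality gives $\Ucal_q(\Ecal_{\rho,q})\le e^{-x}$, where $x=\beta^2\delta n/(2K^2)$. Given $\rho$, each event shares inputs with at most $dKT$ others, so the count has variance $O_d(n)$. Chebyshev's inequality gives $\Pr[Y\in\Ecal_{\rho,q}\mid\rho]=1-o(1)$.

Now let $\Ecal=\bigcup_{\rho\text{ bad}}(\Ecal_{\rho,p}\cap\Ecal_{\rho,1-p})$. Then $\Pcal(\Ecal)\ge\Pr[\rho\text{ bad}]-o(1)$. The choice of $T$ gives $|H|\le x$, so \eqref{eq:dom} yields $\Dcal_\Psi(\Ecal)\le2^x\cdot2(n+1)e^{-x}=o(1)$. The two probabilities differ by at most $\eps$.

(b) We claim that a $q$-typical output $v$ is uncorrelated with every other output $u$, given $\rho$. If $u\notin N(v)$, they are independent. If $u\in N(v)$, then $|\Cov[Y_u,Y_v\mid\rho]|<3\beta<2^{-2d}$, so the covariance is $0$ by Fact~\ref{fct:gran}(a). Therefore
\begin{equation}\label{eq:var}
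\sigma_\rho^2\ge\sum_{v\ q\text{-typical}}\Var[Y_v\mid\rho].
\end{equation}
Each of these bits has mean within $\beta\le c$ of $q\in(c,1-c)$. So it is not constant, and its variance is at least $2^{-d-1}$.

(c) Here $|q-1/2|\le\beta/K$. So for a $q$-typical $v$, the distribution on $N(v)$ is at distance less than $2\beta\le2^{-dK}$ from uniform. By Fact~\ref{fct:gran}(a) it is exactly uniform. In particular, each term in \eqref{eq:var} equals $1/4$.
\end{proof}

\subsection{Tail Regime}

\begin{proof}[Proof of Theorem~\ref{thm:tail}]
First suppose $c<p<1/2-\kappa$. Fact~\ref{fct:tail}, with $\Phi=\Psi$, $r=\kappa n$, and $L=\lceil1/\kappa\rceil$, gives a set $\Lambda$ of $O_d(1)$ weights with $\Dcal_\Psi(\Lambda)\ge1-e^{-2}$. By Lemma~\ref{lem:good} and Theorem~\ref{thm:limit}(b), applied to each good $\rho$, we have $\Pcal(\Lambda)\le\eps+o(1)$. Hence $2\eps\ge1-e^{-2}-o(1)$, and so $\eps>1/4$.

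Now suppose $1\le k\le cn$, and let $s=32\cdot2^dk$. Call a string \emph{extreme} if it has at most $k$ ones or at most $k$ zeros. We show by induction on $j\le d$ that every $j$-local function has a set $A$ of at most $2^{jds}$ strings with
\[
\Pr[\text{the output is extreme and not in }A]\le1/4.
\]
For $j=0$, let $A$ contain the only output string. For $j\ge1$, take a maximal family of non-constant outputs that read disjoint sets of inputs.
\begin{itemize}
\item Suppose it has at least $s$ members. The number of ones among them is a sum of independent bits, with mean $\mu\ge32k$ and variance at most $\mu$. By Chebyshev's inequality it is at most $k$ with probability at most $4/\mu\le1/8$. The same holds for zeros, so $A=\emptyset$ works.
\item Otherwise its members read at most $ds$ inputs, and every non-constant output reads one of these. Each fixing of these inputs leaves a $(j-1)$-local function. Let $A$ be the union of the resulting sets, of which there are at most $2^{ds}$.
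\end{itemize}
Take the set $A$ for $f$. The support of $\Dcal_\Psi$ has at least $\binom nk\ge c^{-k}=4^k2^{d^2s}\ge4|A|$ strings, all extreme. So the event above has probability at least $3/4$ under $\Dcal_\Psi$, and $\eps\ge1/2$.
\end{proof}

\subsection{Central Regime}\label{sec:central}

Assume $p\ge1/2-\kappa$, so in particular $p>c$. For $b\in\bin$, let $\alpha_b=\Pr[W\equiv b\bmod2]$. Let $\eta_b$ be the fraction of the central weights of parity $b$ that are missing from $\Psi$.

\begin{lemma}\label{lem:holes}
For each $b\in\bin$, we have $\alpha_b\eta_b=O(\eps)$.
\end{lemma}
\begin{proof}
Write $\alpha=\alpha_b$. We may assume $\alpha>100\eps$. Then $\alpha\ge2^{-d}$ by Fact~\ref{fct:gran}(b), so $o(1)$ terms are negligible compared to $\alpha$. All weights in this proof have parity $b$.

Let $\nu(w)=\Pr[W=w\text{ and }\rho\text{ is good}]$. Let $a_\rho=\Pr[W\equiv b\bmod2\mid\rho]$ for good $\rho$ and $a_\rho=0$ for bad $\rho$, so that $\E_\rho[a_\rho]\le\alpha$. Lemma~\ref{lem:good}(c) and Theorem~\ref{thm:limit}(c) give
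\begin{equation}\label{eq:mix}
\nu(w)=2\,\E_\rho[a_\rho\gamma_\rho(w)]+o(1)/\sqrt n,
\end{equation}
where each $\gamma_\rho$ is a normal density of variance at least $n/5$. In particular $\gamma_\rho\le1/\sqrt n$, and so $\nu(w)\le3\alpha/\sqrt n$.

We first find one heavy weight near $n/2$. Call $w$ \emph{far} if $|w-n/2|\ge100\sqrt n$. Apply Fact~\ref{fct:tail} to the far weights of parity $b$ in $\Psi$, with $r=100\sqrt n$ and $L=\lfloor\sqrt n/60\rfloor$, so that $e^{-2rL/n}\le1/10$. The resulting set has $\nu(\Lambda)\le\alpha/10$. The far weights outside $\Lambda$ have probability at most $(\alpha+\eps)/10$ under $\Dcal_\Psi$, and hence at most $(\alpha+\eps)/10+\eps$ under $\Pcal$. The total mass of $\nu$ is at least $\alpha-\eps-o(1)$ by Lemma~\ref{lem:good}(a). So the $O(\sqrt n)$ weights that are not far have $\nu$-mass at least $\alpha/2$, and one of them satisfies $\nu(w_0)=\Omega(\alpha/\sqrt n)$.

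Next we show that every central weight $w$ is heavy. Note that $|w-w_0|\le101\sqrt n$. If $\gamma$ is normal with mean $\mu$ and variance $\sigma^2\ge n/5$, then $(w-\mu)^2\le2(w_0-\mu)^2+2(w-w_0)^2$ gives
\[
\gamma(w)\ge\sigma\sqrt{2\pi}\;e^{-(w-w_0)^2/\sigma^2}\,\gamma(w_0)^2=\Omega(\sqrt n)\cdot\gamma(w_0)^2.
\]
By Cauchy--Schwarz and \eqref{eq:mix},
\[
\E_\rho[a_\rho\gamma_\rho(w)]\ge\Omega(\sqrt n)\cdot\frac{\E_\rho[a_\rho\gamma_\rho(w_0)]^2}{\E_\rho[a_\rho]}=\Omega(\alpha/\sqrt n).
\]
Thus $\nu(w)=\Omega(\alpha/\sqrt n)$. Summing over the central weights missing from $\Psi$ gives $\eps\ge\Pr[W\notin\Psi]=\Omega(\alpha\eta_b)$.
\end{proof}

To control the non-central weights we use one test function. For $y\in\bin^n$, let
\[
z=\frac{2|y|-n}{\sqrt n},\qquad h=\frac{\sin z}{z}=\int_0^1\cos(sz)\,\mathrm ds.
\]
By the integral formula, $h$ and all its derivatives in $z$ are bounded by $1$ in absolute value.

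\begin{lemma}\label{lem:moments}
There is $\tau_0>0$, depending only on $d$, with the following property. If $\Dcal\in\{\Deven,\Dodd,\Dall\}$ and $\tau=\tv{\Pcal-\Dcal}\le\tau_0$, then $|\E_\Pcal[h]-\E_\Dcal[h]|\le\tau/6$.
\end{lemma}
\begin{proof}
Assume $\tau>0$, and let $\ell$ be the largest integer with $\tau<2^{-2d\ell}$. By Fact~\ref{fct:gran}(a) we have $\tau\ge2^{-dn}$, so $2\ell<n$. Hence $\Dcal$ is uniform on any $2\ell$ coordinates. By Fact~\ref{fct:gran}(a) again, $\Pcal$ agrees with $\Dcal$ on these coordinates. So under both distributions, the first $2\ell$ moments of $z$ are those of a normalized sum of independent signs. In particular, $\E[z^{2\ell}]$ is at most the Gaussian moment $(2\ell)!/(2^\ell\ell!)$.

The function $h$ is within $z^{2\ell}/(2\ell)!$ of its Taylor polynomial of degree $2\ell-1$. Therefore $|\E_\Pcal[h]-\E_\Dcal[h]|\le2/(2^\ell\ell!)$. If $\tau_0$ is small enough, then $\ell$ is so large that this is at most $2^{-2d(\ell+1)}/6\le\tau/6$.
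\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:central}]
Call a parity $b$ \emph{present} if $\eta_b\le1/2$ and \emph{absent} otherwise. If $b$ is absent, then $\alpha_b=O(\eps)$ by Lemma~\ref{lem:holes}. If $b$ is present, then $\Omega(2^n)$ strings in the support of $\Dcal_\Psi$ have parity $b$. So $\alpha_b+\eps=\Omega(1)$, and Lemma~\ref{lem:holes} gives $\eta_b=O(\eta_b\alpha_b+\eta_b\eps)=O(\eps)$.

If both parities are absent, then $1=\alpha_0+\alpha_1=O(\eps)$ and there is nothing to prove. Otherwise let $\Dcal\in\{\Deven,\Dodd,\Dall\}$ be uniform over the strings whose parity is present. Define
\[
\tau=\tv{\Pcal-\Dcal},\qquad\lambda=1-\Dcal(\Psi),\qquad\bar h=\E_\Dcal[h],\qquad\Delta=\max\{0,\E_\Pcal[h]-\bar h\}.
\]
Let $\Qcal$ be $\Dcal$ conditioned on the weight lying in $\Psi$. This is also $\Dcal_\Psi$ conditioned on the parity being present, an event of probability $1-O(\eps)$. Thus $\tv{\Pcal-\Qcal}=O(\eps)$ and $\tau\le\lambda+O(\eps)$.

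Since $h-\bar h$ has mean zero under $\Dcal$,
\[
\E_{y\sim\Dcal}\bigl[(\bar h-h)\cdot\mathbf 1_{|y|\notin\Psi}\bigr]=(1-\lambda)\bigl(\E_\Qcal[h]-\bar h\bigr)\le\Delta+O(\eps).
\]
We have $h\ge1-z^2/6$ and $\E_\Dcal[z^2]=1$, so $\bar h\ge5/6$. At non-central weights $|z|>2$, so $h\le1/2$ and $\bar h-h\ge1/3$. The central weights outside $\Psi$ have $\Dcal$-probability $O(\eps)$. So the left-hand side is at least $\lambda/3-O(\eps)$, and we conclude that
\begin{equation}\label{eq:key}
\tau\le3\Delta+O(\eps).
\end{equation}

We now bound $\Delta$. Let $s\in[0,1]$. For good $\rho$, Lemma~\ref{lem:good}(c) and Theorem~\ref{thm:limit}(a) with $\theta=2s/\sqrt n$ give
\[
\E[\cos(sz)\mid\rho]\le\bigl|\E[e^{i\theta W}\mid\rho]\bigr|\le e^{-(1-2\delta)s^2/2}+o(1)\le e^{-s^2/2}+\delta+o(1).
\]
On the other hand, $\E_\Dcal[\cos(sz)]=e^{-s^2/2}+o(1)$, because the first $n-1$ bits of $\Dcal$ are uniform. Integrating over $s$ and using Lemma~\ref{lem:good}(a), we get $\Delta\le\eps+\delta+o(1)\le\eps+2\delta$. By \eqref{eq:key}, $\tau\le C_1(\eps+\delta)$ for a universal constant $C_1$.

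Neither $C_1$ nor $\tau_0$ depends on $\delta$, so we may choose $\delta=\min\{1/10,\tau_0/(2C_1)\}$. If $\eps\ge\delta$, then $\tau\le2C_1\eps$. If $\eps<\delta$, then $\tau\le\tau_0$, and Lemma~\ref{lem:moments} gives $\Delta\le\tau/6$. Then \eqref{eq:key} gives $\tau\le\tau/2+O(\eps)$. In both cases $\tau=O(\eps)$.
\end{proof}

\section{Local Limit Theorem}\label{sec:llt}

It remains to prove Theorem~\ref{thm:limit}. In this section $Y_1,\dots,Y_n$ are the outputs of the function in that theorem, and $Z=\sum_vY_v$. Every neighborhood has size at most $dT$.

\subsection{The Central Limit Bound}\label{sec:clt}

\begin{proof}[Proof of Theorem~\ref{thm:limit}(a) and (b)]
Let $\xi_v=Y_v-\E[Y_v]$, $S=\sum_v\xi_v$, $S_v=\sum_{u\in N(v)}\xi_u$, and $\psi(\theta)=\E[e^{i\theta S}]$. Since $\xi_v$ has mean zero and is independent of $S-S_v$,
\[
\psi'(\theta)=i\sum_v\E\bigl[\xi_v(1-e^{-i\theta S_v})e^{i\theta S}\bigr]=-\theta\sum_v\E\bigl[\xi_vS_ve^{i\theta S}\bigr]+O_d(n\theta^2).
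\]
Only $O_d(1)$ terms of $S$ share an input with $\xi_vS_v$. Deleting them changes $e^{i\theta S}$ by $O_d(|\theta|)$ and makes it independent of $\xi_vS_v$. Hence $\E[\xi_vS_ve^{i\theta S}]=\E[\xi_vS_v]\,\psi(\theta)+O_d(|\theta|)$. As $\sum_v\E[\xi_vS_v]=\sigma^2$, we obtain
\[
\psi'(\theta)=-\sigma^2\theta\,\psi(\theta)+O_d(n\theta^2).
\]
Multiplying by $e^{\sigma^2\theta^2/2}$ and integrating from $0$ gives $|\psi(\theta)-e^{-\sigma^2\theta^2/2}|=O_d(n|\theta|^3)$, which is (a).

For (b), let $\theta$ be normal with mean $0$ and standard deviation $a=n^{-2/5}$. Then
\[
\Pr[Z=w]\le\E\bigl[e^{-a^2(Z-w)^2/2}\bigr]=\E_\theta\bigl[e^{-i\theta w}\varphi(\theta)\bigr]\le(1+a^2\sigma^2)^{-1/2}+O_d(na^3)=o(1).\qedhere
\]
\end{proof}

\subsection{Resampling Bounds}

Let $G=e^{i\theta Z}$. For a set $R$ of inputs, let $\E_R$ denote averaging over the inputs in $R$. This is an orthogonal projection for the norm $\|F\|=\E[|F|^2]^{1/2}$. If $Z'$ is the weight after resampling the inputs in $R$, then
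\begin{equation}\label{eq:V}
V_R(\theta):=\|G-\E_RG\|^2=1-\|\E_RG\|^2=\E\bigl[1-\cos(\theta(Z-Z'))\bigr].
\end{equation}
Let $\Gamma(R)$ be the set of outputs that read an input in $R$, and let $G_R=\exp(i\theta\sum_{u\in\Gamma(R)}Y_u)$. The ratio $G/G_R$ has modulus $1$ and does not depend on the inputs in $R$. So the norms in \eqref{eq:V} are unchanged if $G$ is replaced by $G_R$.

Call $R_1,\dots,R_s$ \emph{separated} if no input is read by outputs from both $\Gamma(R_j)$ and $\Gamma(R_{j'})$ with $j\ne j'$. In that case $|\E_{R_1\cup\dots\cup R_s}G|=\prod_j|\E_{R_j}G_{R_j}|$, and the factors are independent. Hence
\begin{equation}\label{eq:prod}
\|\E_{R_1\cup\dots\cup R_s}G\|^2=\prod_j\bigl(1-V_{R_j}(\theta)\bigr).
\end{equation}
Since all degrees are bounded, a greedy choice finds $\Omega_d(s)$ separated sets among the sets $I(v)$ of any $s$ distinct outputs. The same holds for any $s$ distinct singletons.

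\begin{lemma}\label{lem:decay}
Under the hypothesis of Theorem~\ref{thm:limit}(c), we have $|\varphi(\theta)|\le\exp(-\Omega_d(n\sin^2\theta))$ for all $\theta$.
\end{lemma}
\begin{proof}
Suppose the output is uniform on $N(v)$. Let $R=I(v)$, so that $\Gamma(R)=N(v)$. The sign $(-1)^{Y_v}$ has mean zero and depends only on the inputs in $R$, so it is orthogonal to $\E_RG_R$. By Cauchy--Schwarz and uniformity,
\[
V_R(\theta)\ge\bigl|\E[(-1)^{Y_v}G_R]\bigr|^2=\sin^2(\theta/2)\cdot\cos(\theta/2)^{2|N(v)|-2}.
\]
If $|\cos(\theta/2)|\ge1/2$, this is $\Omega_d(\sin^2\theta)$. Otherwise $|\cos\theta|\ge1/2$, and the same bound at $2\theta$ gives $V_R(2\theta)=\Omega_d(\sin^2\theta)$. Since $1-\cos2x\le4(1-\cos x)$, equation \eqref{eq:V} gives $V_R(\theta)\ge V_R(2\theta)/4$. So $V_R(\theta)=\Omega_d(\sin^2\theta)$ in both cases.

Apply \eqref{eq:prod} to $\Omega_d(n)$ separated sets of this kind. Its left-hand side is at least $|\varphi(\theta)|^2$.
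\end{proof}

The next lemma says that the parity of $Z$ is nearly independent of its size.

\begin{lemma}\label{lem:parity}
For $|\theta|\le n^{-2/5}$, we have $\varphi(\theta+\pi)=\varphi(\pi)\varphi(\theta)+o(1)$.
\end{lemma}
\begin{proof}
Let $\chi=(-1)^Z$, and let $J$ be the set of inputs on which $\chi$ actually depends. Choose $R\subseteq J$ of size $\min\{|J|,\lceil n^{1/4}\rceil\}$. We claim that $\|\E_R\chi-\E[\chi]\|=o(1)$. If $R=J$, this norm is $0$. Otherwise $R$ contains a set $R'$ made of $\Omega_d(n^{1/4})$ separated singletons. For $j\in J$, the number $V_{\{j\}}(\pi)$ is the probability that flipping input $j$ flips $\chi$. The indicator of this event is nonzero and has $\mathbb F_2$-degree at most $d$, so $V_{\{j\}}(\pi)\ge2^{-d}$ by Fact~\ref{fct:gran}(b). Now \eqref{eq:prod} at the angle $\pi$ gives
\[
\|\E_R\chi-\E[\chi]\|\le\|\E_R\chi\|\le\|\E_{R'}\chi\|=o(1).
\]

Changing the inputs in $R$ moves $Z$ by at most $T|R|$, so $|G-\E_RG|\le T|R||\theta|=o(1)$. Therefore
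\[
\varphi(\theta+\pi)=\E[\chi G]=\E[\chi\cdot\E_RG]+o(1)=\E[(\E_R\chi)\cdot G]+o(1)=\E[\chi]\,\E[G]+o(1).\qedhere
\]
\end{proof}

\subsection{Putting it Together}

\begin{proof}[Proof of Theorem~\ref{thm:limit}(c)]
By Fourier inversion,
\begin{align*}
\Pr[Z=w]&=\frac1{2\pi}\int_{-\pi/2}^{\pi/2}\bigl(\varphi(\theta)+(-1)^w\varphi(\theta+\pi)\bigr)\,e^{-i\theta w}\,\mathrm d\theta,\\
2\Pr[Z\equiv w\bmod2]\cdot\gamma(w)&=\frac1{2\pi}\int_{-\infty}^{\infty}\bigl(1+(-1)^w\varphi(\pi)\bigr)\,e^{i\mu\theta-\sigma^2\theta^2/2}\,e^{-i\theta w}\,\mathrm d\theta.
\end{align*}
Extend the first integrand by zero outside its range. For $|\theta|\le n^{-2/5}$, the two integrands differ by $o(1)$, by part (a) and Lemma~\ref{lem:parity}. For all $\theta$, each has absolute value at most $2e^{-\Omega_d(n\theta^2)}$, by Lemma~\ref{lem:decay} and $\sigma^2=\Omega_d(n)$. These bounds depend only on $n$, $d$, and $\theta$. Substituting $\theta=u/\sqrt n$ and applying dominated convergence shows that the integrals differ by $o(1)/\sqrt n$.
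\end{proof}

\end{document}
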